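# A Royden–Markovic theorem for Stein manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We prove that two bounded pseudoconvex domains are biholomorphic if their spaces of $L^p$ holomorphic functions are linearly isometric for one exponent $0<p<2$. This is a special case of a theorem on Stein manifolds, which extends to all dimensions Markovic's theorem on integrable quadratic differentials. The main ingredient is a construction of $L^p$ sections which blow up at a prescribed ideal boundary point.*

## §0. Introduction

Let $M$ be a complex manifold and let $u$ be a holomorphic section of $mK_M$. Then $|u|^{2/m}$ is a measure on $M$, so the space
$$A_m(M):=\Big\{u\in H^0(M,mK_M):\ \int_M|u|^{2/m}<\infty\Big\}$$
carries a canonical pseudonorm. One can ask whether this pseudonormed space determines $M$ when $m\ge2$. The same question arises for the space $A^p(D)$ of $L^p$ holomorphic functions on a domain $D\subset\mathbb C^n$.

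For Riemann surfaces and $m=2$ the answer is positive, apart from a few exceptional surfaces. This is due to Royden [15] in the compact case, to Earle–Kra [8] for finite type, to Lakic [10] for finite genus, and to Markovic [11] in general. For projective manifolds of general type, Chi and Yau [2], [3] recover the birational class for suitable $m$. This is the first step of Yau's *pseudonorm project*.

The known results for open manifolds of higher dimension require a boundary and a condition on it. Deng, Wang, Zhang and Zhou [7] treat $A^p$, $p<2$, on bounded *hyperconvex* domains. Inayama [9] treats $A_m$ on relatively compact hyperconvex domains in Stein manifolds. Deng, Ning, Wang and Zhou [6] weaken hyperconvexity to the condition of being *not of boundary blow down type*. These hypotheses prevent a subset of one domain from being collapsed into the boundary of the other. They leave open the case of general bounded pseudoconvex domains, and that of general Stein manifolds.

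Our framework is the following. Fix $0<p<2$. Let $M$ be a connected complex manifold of dimension $n\geq 1$, and let $L\to M$ be a holomorphic line bundle, together with a rule attaching to each vector $u\in L$ a non-negative $(n,n)$-form $|u|^p$. Denote by $A(M)$ the space of holomorphic sections of $L$ with $\|u\|^p:=\int_M|u|^p<\infty$. Let $s$ be the smallest integer such that
$$s>\frac{2(n-1)}{2-p},\tag{1}$$
and let $M^\circ$ be the set of points at which $A(M)$ generates the $s$-jets of $L$. Its complement is an analytic set. We assume that:

a) in local coordinates $\zeta$ and a holomorphic frame $e$ we have $|ge|^p=|g|^p\exp(-\psi)\,d\lambda(\zeta)$, with $\psi$ smooth and plurisubharmonic;

b) the set $M^\circ$ is not empty;

c) outside some set of measure zero, $A(M)$ separates points: given two distinct points, some section vanishes at exactly one of them.

Condition a) holds for the trivial bundle on a domain in $\mathbb C^n$, and for $L=mK_M$ with $p=2/m$. In the latter case $s=n$ whenever $m>n$.

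**0.1 Main Theorem.** *Let $(M,L_M)$ and $(N,L_N)$ satisfy a), b), c), and let $T:A(N)\to A(M)$ be a linear isometry. Assume that $N$ is Stein. Then $\dim M=\dim N$, and there are a unique holomorphic open embedding $f:M^\circ\to N^\circ$ and a unique holomorphic isomorphism $\theta:f^*L_N\to L_M|_{M^\circ}$ such that*
$$Tv=\theta(f^*v),\qquad |Tv|^p=f^*|v|^p\qquad\text{for all }v\in A(N).\tag{2}$$
*If $M$ is Stein as well, then $f$ maps $M^\circ$ biholomorphically onto $N^\circ$.*

We do not assume that there are non-constant bounded holomorphic or plurisubharmonic functions, and the spaces may have finite or infinite dimension. The set $M^\circ$ cannot be replaced by $M$ (Remark 1.4.1). For $n=1$ we have $s=1$, and $m=2$ gives Markovic's theorem for the open Riemann surfaces whose integrable quadratic differentials separate points and generate $1$-jets.

The theorem removes the boundary hypotheses from the results quoted above.

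**0.2 Corollary.** *Let $D_1\subset\mathbb C^{n_1}$ and $D_2\subset\mathbb C^{n_2}$ be bounded pseudoconvex domains, let $0<p<2$, and let $T:A^p(D_2)\to A^p(D_1)$ be a linear isometry. Then $Tv=J\cdot(v\circ f)$, where $f:D_1\to D_2$ is biholomorphic and $J$ is a holomorphic function with $|J|^p=|\det f'|^2$.*

**0.3 Corollary.** *Let $m\ge2$, and let $M,N$ be Stein manifolds, each having one of the following properties:*

*i) it carries a smooth bounded strictly plurisubharmonic function;*

*ii) $m=kq$, where the integer $k$ exceeds its dimension and its space $A_q$ separates points and generates $1$-jets everywhere.*

*Then every linear isometry $A_m(N)\to A_m(M)$ is of the form $cf^*$, with $|c|=1$ and $f:M\to N$ biholomorphic.*

We now describe the proof. As in [11], [7] and [9], Rudin's equimeasurability theorem gives a biholomorphism $f$ between open subsets of full measure. The difficulty is to exclude that $f(x)$ leaves every compact subset of $N$ as $x$ tends to a point of $M^\circ$. Such a point would be an ideal boundary point of $N$ near which every element of $A(N)$ is bounded. The next statement rules this out.

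**0.4 Theorem.** *Let $N$ be a Stein manifold of dimension $n$, with a line bundle $L$ satisfying a). Let $Z\subsetneq N$ be an analytic set, let $V\subset N\setminus Z$ be open, and let $z:V\to\mathbb B$ be an injective holomorphic map to the unit ball of $\mathbb C^n$. Assume that:*

*1) the graph of $z$ is closed in $(N\setminus Z)\times\mathbb B$;*

*2) $|z|$ is bounded away from $0$ on $V\cap K$, for each compact set $K\subset N$;*

*3) there are $\sigma_0,\dots,\sigma_n,\tau_1,\dots,\tau_n\in A(N)$ such that on $V$*
$$\sigma_j=z_j\sigma_0\quad(1\le j\le n),\qquad |\sigma_0|^p\asymp d\lambda(z),\qquad |\tau/\sigma_0|\asymp|z|^s .$$

*Then there are $H_1,\dots,H_n\in A(N)$ such that*
$$\int_V\frac{d\lambda(z)}{|z|^{2n}\,(1+|H/\sigma_0|)}<\infty.\tag{3}$$

The closest earlier result is that of Ning, Zhang and Zhou [12]: for $p<2$, the $p$-Bergman kernel of a bounded pseudoconvex domain is an exhaustion. In Theorem 0.4 the coordinates $z_j$ are only meromorphic on $N$, and the sections must be integrable on all of $N$.

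To construct $H$ we solve $\sum z_jh_j=1$ locally by Skoda's theorem, a classical source of unbounded holomorphic functions (see [13]). We then globalize by solving a $\bar\partial$-equation. To pass from $L^2$ to $L^p$ we use the iteration of Berndtsson and Păun [1, §1.1], in which each solution supplies the weight for the next. The $\bar\partial$-correction destroys the identity $\sum z_jh_j=1$, so no linear constraint survives the iteration. We replace the constraint by a nonlinear integral of the type (3), and show that a combination of this integral and the $L^p$ integral is contracted.

**Notations and conventions.**

- Isometries are complex linear and surjective. Lebesgue measure is denoted by $d\lambda$, and $\asymp$ means that a ratio lies between two positive constants.
- For a finite family $F=(F_j)$ of functions or sections, $|F|^2=\sum|F_j|^2$. A product of powers of lengths of families of sections, with total exponent $p$, is regarded as an $(n,n)$-form by means of a).
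- The space $A(M)$ is separable. By the mean value inequality, $\|u\|$ controls the supremum of $u$ on each compact set.
- We refer to [4] for standard facts about analytic sets.

## §1. Proof of the main result

In this part we derive Theorem 0.1 from Theorem 0.4, which is proved in §2. Paragraph 1.1 constructs $f$ almost everywhere, and paragraphs 1.2 and 1.3 extend it to $M^\circ$.

### §1.1 The correspondence defined by an isometry

This step adapts the arguments of [11] and [7]. It rests on the following result.

**Theorem (Rudin [14]).** *Let $p>0$ not be an even integer, let $\mu,\nu$ be finite positive measures, and let $F_j\in L^p(\mu)$, $G_j\in L^p(\nu)$ for $1\le j\le k$. If*
$$\int\Big|1+\sum c_jF_j\Big|^pd\mu=\int\Big|1+\sum c_jG_j\Big|^pd\nu\qquad\text{for all }c\in\mathbb C^k,$$
*then $F_*\mu=G_*\nu$ on $\mathbb C^k$.*

Consider the analytic sets
$$\widehat\Gamma:=\{(x,y)\in M^\circ\times N:\ Tv(x)\otimes w(y)=Tw(x)\otimes v(y)\ \text{ for all }v,w\in A(N)\}$$
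and $\Gamma:=\widehat\Gamma\cap(M^\circ\times N^\circ)$. A point $(x,y)$ of $M^\circ\times N^\circ$ lies in $\Gamma$ exactly when the non-zero maps $v\mapsto Tv(x)$ and $v\mapsto v(y)$ have the same kernel.

**1.1.1 Proposition.** *The manifolds $M$ and $N$ have the same dimension $n$. The union $\Gamma_0$ of the $n$-dimensional irreducible components of $\Gamma$ is the graph of a biholomorphism $f:M'\to N'$ between open sets $M'\subset M^\circ$ and $N'\subset N^\circ$ of full measure. The relations (2) hold on $M'$ for some holomorphic isomorphism $\theta$.*

*Proof.* Choose a dense sequence $v_0,v_1,\dots$ in $A(N)$ with $v_0\ne0$. Outside the zero sets of $Tv_0$ and $v_0$, define continuous maps to $\mathbb C^{\mathbb N}$ by
$$\Phi_M:=(Tv_j/Tv_0)_{j\ge1},\qquad \Phi_N:=(v_j/v_0)_{j\ge1}.$$
Put $\mu:=|Tv_0|^p$ and $\nu:=|v_0|^p$. Rudin's theorem, applied to each finite set of coordinates, gives
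$$(\Phi_M)_*\mu=(\Phi_N)_*\nu.\tag{4}$$
The set $\Phi_N(N^\circ\setminus\{v_0=0\})$ is a countable union of compact sets, and it has full measure for the measure (4). So for almost every $x\in M^\circ$ there is $y\in N^\circ$ with $\Phi_M(x)=\Phi_N(y)$. By density of $(v_j)$ this implies $(x,y)\in\Gamma$. By symmetry, both projections of $\Gamma$ have full measure.

Let $(x,y)\in\Gamma$. Choose $w_0,w_1,\ldots\in A(N)$ such that $w_0(y)\neq0$ and the quotients $w_j/w_0$ are coordinates near $y$. Then $Tw_0(x)\ne0$, and nearby points $(x',y')$ of $\Gamma$ satisfy
$$(w_j/w_0)(y')=(Tw_j/Tw_0)(x').$$
Thus $\Gamma$ is locally contained in the graph of a holomorphic map from an open subset of $M$ to $N$. The same holds with $M$ and $N$ exchanged. Since both projections have positive measure, $\dim M=\dim\Gamma=\dim N$.

Near a point where it has dimension $n$, the set $\Gamma$ coincides with both graphs. Hence $\Gamma_0$ is a manifold and its two projections are local biholomorphisms. Their images $M'$ and $N'$ have full measure, because $\Gamma\setminus\Gamma_0$ has smaller dimension.

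Let $N_*\subset N$ be a Borel set of full measure on which $A(N)$ separates points. Suppose that $\Gamma_0$ has two points over some $x\in M'$. They give local biholomorphisms $f_1,f_2$ near $x$ with disjoint images. For almost every nearby $x'$, the points $f_1(x')$ and $f_2(x')$ lie in $N_*$, and the same sections vanish at both. This contradicts c). So $\Gamma_0\to M'$ is injective, and similarly so is $\Gamma_0\to N'$. This defines $f$.

The rule $v(f(x))\mapsto Tv(x)$ defines a holomorphic isomorphism $\theta$ on $M'$. Let $K\subset (N'\cap N_*)\setminus\{v_0=0\}$ be compact. The map $\Phi_N$ is injective on $N_*\setminus\{v_0=0\}$, and $\Phi_M=\Phi_N\circ f$. Therefore the inverse images of $\Phi_N(K)$ under $\Phi_N$ and $\Phi_M$ are $K$ and $f^{-1}(K)$, up to null sets. By (4), $\mu(f^{-1}K)=\nu(K)$. Inner regularity and continuity now give $|Tv_0|^p=f^*|v_0|^p$ on $M'$. So $\theta$ preserves $|\cdot|^p$, and (2) follows. ∎

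### §1.2 The closure of the graph

Let $G$ be the closure of $\Gamma_0$ in $M^\circ\times N$, and let $\pi:G\to M^\circ$ be the projection. The set $\Gamma$ is the complement of an analytic subset of $\widehat\Gamma$, so $G$ is a union of irreducible components of $\widehat\Gamma$. Thus $G$ is analytic of pure dimension $n$, and
$$G\setminus\Gamma_0=G\cap\big(M^\circ\times(N\setminus N^\circ)\big)$$
is analytic of dimension at most $n-1$.

**1.2.1 Proposition.** *If $N$ is Stein, then $\pi$ is surjective.*

*Proof.* Let $x_0\in M^\circ$. Since $T$ is surjective and $A(M)$ generates $s$-jets at $x_0$, we can choose $\sigma_0,\dots,\sigma_n,\tau_1,\dots,\tau_n\in A(N)$ such that $T\sigma_0(x_0)\ne0$, the functions $\zeta_j:=T\sigma_j/T\sigma_0$ are coordinates centered at $x_0$, and
$$T\tau_j/T\sigma_0=\zeta_j^s+O(|\zeta|^{s+1}).$$
On a small coordinate ball $U\Subset M^\circ$ centered at $x_0$ we then have
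$$|T\sigma_0|^p\asymp d\lambda(\zeta),\qquad |T\tau/T\sigma_0|\asymp|\zeta|^s.$$
After multiplying $\sigma_1,\dots,\sigma_n$ by a constant, we may assume that $\zeta(U)=\mathbb B$.

Put
$$Z:=N\setminus N^\circ,\qquad V:=f(U\cap M'),\qquad z:=\zeta\circ f^{-1}.$$
Hypothesis 1) of Theorem 0.4 holds because $\Gamma_0$ is closed in $M^\circ\times N^\circ$. Hypothesis 3) follows from (2).

Suppose that $x_0\notin\pi(G)$. Then there is no sequence $x_k\to x_0$ in $M'$ for which $f(x_k)$ stays in a compact subset of $N$. This is hypothesis 2). We obtain $H_1,\dots,H_n\in A(N)$ satisfying (3).

On the other hand, the functions $H_j/\sigma_0=(TH_j/T\sigma_0)\circ f^{-1}$ are bounded on $\{|z|<1/2\}$, since $TH_j$ is holomorphic on $U$. Moreover $z(V)$ has full measure in $\mathbb B$. Hence (3) would make $|z|^{-2n}$ integrable near the origin of $\mathbb C^n$, which is false. ∎

### §1.3 Proof of the Main Theorem

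Let $\Sigma\subset G$ be the set of points which are not isolated in their fiber under $\pi$. It is analytic and contained in $G\setminus\Gamma_0$, so $\dim\Sigma\le n-1$. The fibers of $\pi|_\Sigma$ have positive dimension at each of their points. Therefore $\pi(\Sigma)$ is contained in a countable union of locally closed submanifolds of dimension at most $n-2$. For $n=1$ the set $\Sigma$ is empty.

On $G\setminus\Sigma$ the map $\pi$ has discrete fibers, so it is open. It is also injective there. Otherwise two disjoint open subsets of $G\setminus\Sigma$ would have images with a common non-empty open subset. Since $\pi(G\setminus\Gamma_0)$ has measure zero, some point would then have two preimages in the graph $\Gamma_0$.

Thus $G\setminus\Sigma$ is the graph of a continuous extension of $f$ to an open set $M''\subset M^\circ$. This extension has an analytic graph, so it is holomorphic.

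By Proposition 1.2.1, the closed subset $M^\circ\setminus M''$ of $M^\circ$ is contained in $\pi(\Sigma)$. Its $(2n-2)$-dimensional Hausdorff measure is therefore zero. Every holomorphic function extends across a closed set with this property (Shiffman [16]). Embedding $N$ as a closed submanifold of a Euclidean space, we conclude that $f$ extends to a holomorphic map $f:M^\circ\to N$. Its graph lies in $G$, because $M'$ is dense.

Let $x\in M^\circ$, and choose $v\in A(N)$ with $Tv(x)\neq0$. By continuity, $|Tv|^p=f^*|v|^p$ on $M^\circ$. Hence $df(x)$ is invertible and $v(f(x))\ne0$. Again by continuity,
$$Tw/Tv=(w/v)\circ f\quad\text{near }x,\qquad\text{for all }w\in A(N).$$
It follows that $A(N)$ generates $s$-jets at $f(x)$. So $(x,f(x))$ belongs to $G\cap(M^\circ\times N^\circ)=\Gamma_0$, and we have proved that $M'=M^\circ$.

The graph of any holomorphic map $M^\circ\to N^\circ$ satisfying (2) is an $n$-dimensional submanifold of $\Gamma$, and so lies in $\Gamma_0$. This gives the uniqueness of $f$, and hence of $\theta$. If $M$ is Stein too, the same argument applied to $T^{-1}$ gives $N'=N^\circ$. ∎

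### §1.4 Proof of the corollaries

*Proof of 0.2.* A pseudoconvex domain is Stein. If it is bounded, then $A^p$ contains the polynomials. So b) and c) hold, and $D_i^\circ=D_i$. The isomorphism $\theta$ is multiplication by a holomorphic function $J$, and (2) gives $|J|^p=|\det f'|^2$. ∎

*Proof of 0.3.* By Hölder's inequality, $A_k\cdot A_l\subset A_{k+l}$. We check that $A_m(M)$ separates points and that $M^\circ=M$.

In case i), let $\varphi$ be the given function. Take two distinct points, with coordinates $\zeta^{(1)},\zeta^{(2)}$ centered at them and cut-off functions $\chi_1,\chi_2$. For $C$ large, the weight
$$C\varphi+(n+s)\sum_i\chi_i\log|\zeta^{(i)}|^2$$
is strictly plurisubharmonic and bounded above. The usual application of Hörmander's estimate gives elements of $A_1(M)$ with arbitrarily prescribed $s$-jets at both points. We multiply them by $\omega^{m-1}$, where $\omega\in A_1(M)$ vanishes at neither point.

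In case ii) we have $m>n$, so $s=n<k$. Products of $k$ elements of $A_q(M)$ separate points and generate $k$-jets everywhere.

The same holds for $N$, so Theorem 0.1 gives a biholomorphism $f:M\to N$. Both $\theta$ and the pull-back of $m$-canonical forms preserve $|\cdot|^{2/m}$. Their ratio is a holomorphic function of modulus one, hence a constant. ∎

**1.4.1 Remark.** In Theorem 0.1 the manifolds themselves need not be biholomorphic. Let $\mathbb D$ be the unit disc, $\mathbb D^*=\mathbb D\setminus\{0\}$, and consider the Stein surfaces
$$M=\mathbb D^*\times\mathbb D,\qquad N=\{(z,w)\in\mathbb C^2:\ |z|<1,\ |zw|<1\}.$$
The map $(z,w)\mapsto(z,\zeta)=(z,zw)$ identifies $N\setminus\{z=0\}$ with $M$. If $g\,(dz\wedge d\zeta)^m\in A_m(M)$, then $g$ has a pole of order at most $m-1$ along $z=0$. The pull-back $z^mg(z,zw)(dz\wedge dw)^m$ is therefore holomorphic on $N$ and vanishes on $z=0$. So $A_m(M)$ and $A_m(N)$ are isometric for every $m$, although $M$ is bounded and $N$ contains a complex line. Here $N^\circ=N\setminus\{z=0\}$.

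**1.4.2 Remark.** The hypotheses of Corollary 0.2 on $p$ and on pseudoconvexity are needed. For $p\ge2$ we have $A^p(\mathbb D^*)=A^p(\mathbb D)$. For every $p$, the ball and the punctured ball of $\mathbb C^2$ have the same space $A^p$. We do not know whether the value of $s$ in (1) is optimal when $n\geq2$.

## §2. Construction of unbounded sections

In this part we prove Theorem 0.4. We use the following forms of the theorems of Skoda and Hörmander.

**Theorem A** ([17]; [5, Chapter VIII]). *Let $W\subset\mathbb C^n\setminus\{0\}$ be a pseudoconvex open set, let $\varphi$ be plurisubharmonic on $W$, and let $\varepsilon>0$. Assume that $I:=\int_W|z|^{-2n-2\varepsilon}e^{-\varphi}d\lambda$ is finite. Then there are $h_1,\dots,h_n\in\mathcal O(W)$ with $\sum z_jh_j=1$ and*
$$\int_W|h|^2|z|^{-2(n-1+\varepsilon)}e^{-\varphi}d\lambda\le\frac{n-1+\varepsilon}{\varepsilon}\,I.$$

**Theorem B** ([5, Chapter VIII, §6]). *Let $\Omega$ be a Stein manifold, and let $F\to\Omega$ be a line bundle with a smooth metric $e^{-\phi}$. Let $\chi$ be a smooth real function such that $i\partial\chi\wedge\bar\partial\chi\le C\,i\partial\bar\partial\phi$ on $\Omega$, with $C>0$. Let $\beta$ be a holomorphic section of $K_\Omega+F$ defined near $\operatorname{supp}d\chi$. Then the equation $\bar\partial u=\bar\partial\chi\wedge\beta$ has a solution with*
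$$\int_\Omega|u|^2e^{-\phi}\le C\int_{\operatorname{supp}d\chi}|\beta|^2e^{-\phi},$$
*provided that the right-hand side is finite.*

### §2.1 Two functionals

We may assume that $V\ne\emptyset$. Inequality (1) says that $2+(2-p)s>2n$. We can therefore fix $a\in(0,1)$ so small that the numbers
$$b:=2-p-2a,\qquad t:=\frac p{p+a},\qquad \kappa:=2n+\frac a2$$
satisfy
$$b>0,\qquad \gamma:=(2+bs)\,t-\kappa>0.\tag{5}$$

Choose $g\in\mathcal O(N)$, not identically zero, which vanishes on $Z$. Choose $j$ with $\tau_j\not\equiv0$, and let $Y$ be the zero set of $g\sigma_0\tau_j$. It is a hypersurface or the empty set. Let $N_1\Subset N_2\Subset\cdots$ be an exhaustion of $N$ by Stein open sets. For a fixed $k$ put
$$\Omega:=N_k\setminus Y,\qquad W:=V\cap\Omega .$$
The manifold $\Omega$ is Stein. By 1), the graph of $z|_W$ is a closed submanifold of $\Omega\times\mathbb B$. So $z$ identifies $W$ with a pseudoconvex open subset of $\mathbb B$, which by 2) does not contain $0$.

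Fix a smooth function $\chi:\mathbb C^n\to[0,1]$, equal to $1$ for $|z|\le1/2$ and to $0$ for $|z|\ge3/4$. By 1), the subset $\{|z|\le3/4\}$ of $V$ is closed in $N\setminus Z$. Hence the product of $\chi(z)$ with any smooth section on $W$ extends by zero to a smooth section on $\Omega$. The same is true of the function $\chi(z)$ itself.

Let $H=(H_1,\dots,H_n)$ be a family of holomorphic sections of $L$ on $N_k$. Put
$$\rho_H:=\big(|\sigma|^2+|\tau|^2+|H|^2\big)^{1/2},\qquad r_H:=\rho_H/|\sigma_0|,$$
where $\sigma=(\sigma_0,\dots,\sigma_n)$. On $W$ we have $r_H\ge1$, and $\log r_H$ is plurisubharmonic. We define
$$P(H):=\int_{N_k}\rho_H^{\,p},\qquad I(H):=\int_W|z|^{-\kappa}\,r_H^{-a}\,d\lambda(z).$$
A bound for $P$ makes $H$ integrable. A bound for $I$ which is uniform in $k$ forces $H$ to be large near $z=0$.

### §2.2 The inductive step

From now on, constants denoted by $C$ are independent of $k$, $H$ and $\delta$.

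**2.2.1 Lemma.** *Assume that $P:=P(H)$ and $I:=I(H)$ are finite. Then there is a family $H'$ of $n$ holomorphic sections of $L$ on $N_k$ such that, for all $0<\delta<1/2$,*
$$P(H')\le C+C\,I^{p/2}P^{1-p/2},\tag{6}$$
$$I(H')\le C\delta^{-\kappa}+C\delta^{\gamma}\,I^{t}P^{1-t}.\tag{7}$$

*Proof.* Write $\rho=\rho_H$ and $r=r_H$.

(1) *Division.* Apply Theorem A with $\varphi=a\log r$ and $\varepsilon=a/4$. Since $|z|<1$, we obtain $h=(h_1,\dots,h_n)$ on $W$ with
$$\sum z_jh_j=1,\qquad\int_W|h|^2r^{-a}d\lambda\le CI.\tag{8}$$
In particular $|h|\ge1/|z|$.

(2) *Globalization.* For a section $u$ of $L$ on $\Omega$, set
$$|u|_\phi^2:=|u|^2\,\rho^{-a}\,|\sigma|^{-a}\,|\tau|^{-b}.$$
The total exponent is $2-2a-b=p$, so this is an $(n,n)$-form. It defines a smooth metric on $L-K_N$ over $\Omega$. In a local frame its weight is
$$\phi=\psi+a\log\rho+a\log|\sigma|+b\log|\tau|,$$
and each of the four terms is plurisubharmonic. On $W$ the third term gives
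$$i\partial\bar\partial\phi\ \ge\ \frac a2\,i\partial\bar\partial\log(1+|z|^2)\ \ge\ C^{-1}\,i\partial\chi\wedge\bar\partial\chi .$$
On the support of $d\chi$ we have $|z|\ge1/2$, so 3) gives $|h_j\sigma_0|^2_\phi\le C|h_j|^2r^{-a}d\lambda$ there. By Theorem B and (8), there is a family $u=(u_1,\dots,u_n)$ such that the sections
$$H'_j:=\chi h_j\sigma_0-u_j$$
are holomorphic on $\Omega$, and
$$\int_\Omega|u|^2_\phi\le CI.\tag{9}$$

(3) *The estimate for $P$.* Since $|\sigma|\le\rho$ and $|\tau|\le\rho$, we have $|u|^2\rho^{p-2}\le|u|_\phi^2$. Since $r\geq1$ and $2-p\ge a$, we also have
$$|h\sigma_0|^2\rho^{p-2}=|h|^2r^{p-2}|\sigma_0|^p\le C|h|^2r^{-a}d\lambda\quad\text{on }W.$$
Thus (8) and (9) give
$$\int_\Omega|H'|^2\rho^{p-2}\le CI.$$
In local frames $\rho$ is locally bounded on $N_k$. So $H'$ is square integrable near each point of $Y\cap N_k$, and it extends holomorphically to $N_k$. Hölder's inequality yields
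$$\int_{N_k}|H'|^p\le\Big(\int_\Omega|H'|^2\rho^{p-2}\Big)^{p/2}\Big(\int_\Omega\rho^p\Big)^{1-p/2}\le C\,I^{p/2}P^{1-p/2}.$$
As $\rho_{H'}^{\,p}\le|\sigma|^p+|\tau|^p+|H'|^p$, this proves (6).

(4) *The estimate for $I$.* Let $W_\delta:=W\cap\{|z|<\delta\}$ and
$$S:=\Big\{y\in W_\delta:\ |u/\sigma_0|>\frac1{2|z|}\Big\}.$$
We split the integral $I(H')$ into three parts. Since $r_{H'}\ge1$, the set $W\setminus W_\delta$ contributes at most $C\delta^{-\kappa}$.

On $W_\delta\setminus S$ we have $\chi=1$, so
$$r_{H'}\ge|h-u/\sigma_0|\ge\frac1{2|z|}.$$
This set contributes at most $2^a\int_{\mathbb B}|z|^{a-\kappa}d\lambda$, which is finite because $a-\kappa>-2n$.

The set $S$ contributes at most $\int_S|z|^{-\kappa}d\lambda$. By 3), on $S$ we have
$$|u|^2_\phi\ \ge\ C^{-1}|z|^{-2-bs}\,r^{-a}\,d\lambda .$$
We use (5), and then Hölder's inequality with the identity $at=p(1-t)$:
$$\int_S|z|^{-\kappa}d\lambda\le\delta^\gamma\int_S|z|^{-(2+bs)t}d\lambda\le\delta^\gamma\Big(\int_S|z|^{-2-bs}r^{-a}d\lambda\Big)^t\Big(\int_Sr^p\,d\lambda\Big)^{1-t}.$$
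The first integral on the right is at most $CI$ by (9). The second is at most $CP$ by 3). This proves (7). ∎

### §2.3 Proof of Theorem 0.4

By Young's inequality, (6) implies
$$P(H')\le C+\tfrac14P(H)+C_1I(H)$$
for some constant $C_1\ge1$. Fix $\delta$ so small that the coefficient $C\delta^\gamma$ in (7) is at most $1/(16C_1)$. Since $I^tP^{1-t}\le I+P$, we get
$$4C_1I(H')\le C'+\tfrac14\big(I(H)+P(H)\big).$$
Adding the two inequalities, we see that the functional $Q:=P+4C_1I$ satisfies
$$Q(H')\le C_2+\tfrac12\,Q(H),\tag{10}$$
where $C_2$ is independent of $k$ and $H$.

We start from $H=0$. The integral $P(0)$ is finite because the $\sigma_j$ and $\tau_j$ belong to $A(N)$. The integral $I(0)$ is finite by hypothesis 2), although it may tend to infinity with $k$. After finitely many applications of (10) we obtain a family $H^{(k)}$ on $N_k$ with
$$Q(H^{(k)})\le2C_2+1 .$$

The integrals $\int_{N_k}|H^{(k)}|^p$ are uniformly bounded. So a subsequence of $(H^{(k)})$ converges locally uniformly on $N$ to a holomorphic family $H$. Since $Y$ has measure zero, Fatou's lemma gives $H_j\in A(N)$ and
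$$\int_V|z|^{-\kappa}\,r_H^{-a}\,d\lambda(z)<\infty .$$
Finally $\kappa>2n$, and $r_H^a\le r_H\le C(1+|H/\sigma_0|)$ on $V$ by 3). This gives (3), and completes the proofs of Theorem 0.4 and of the Main Theorem. ∎
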